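\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wt}{\widetilde}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\mk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tube}{Tube}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Concordance of welded links is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $2$-component welded link $L$ such that no algorithm decides whether a given $2$-component welded link is concordant to $L$, even among links having the same Milnor invariants as $L$. The number of components is optimal. The same result holds for links of two ribbon tori in the $4$-sphere.
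\end{abstract}

\maketitle

\section*{Introduction}

Nilpotent quotients of link groups have been a basic tool in concordance theory since Milnor \cite{Milnor} used them to define his invariants and Stallings \cite{Stallings} proved that a concordance preserves them. Levine \cite{Levine1} later introduced a finer invariant, the algebraic closure of the link group, which can detect elements that die in every nilpotent quotient. On the algorithmic side, Ionin, Ivanov, Kuzminskiy and Mikhailov \cite{IIKM} recently showed that one can decide whether all Milnor invariants of a classical link vanish. No algorithm is known for concordance itself.

Concordance also makes sense for \emph{welded links}, where it is generated by births, deaths and saddles of diagrams \cite{BC,Gaudreau}. At first sight it is much simpler than its classical counterpart. Every welded knot is concordant to the unknot \cite{Gaudreau}, so nothing is left of classical knot concordance. Milnor invariants remain concordance invariants \cite{Chrisman,AMYcut}, and they classify welded string links up to each of the finite order approximations of concordance \cite{Colombari}. This leaves open whether concordance of welded links can be decided by an algorithm.

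We prove that it cannot.

\begin{main}
There are a $2$-component welded link $L$, a computable sequence $(L_e)_{e\in\N}$ of $2$-component welded links, and recursively inseparable sets $E_+,E_-\subset\N$, with the following properties.
\begin{enumerate}
\item For all $e$, the links $L_e$ and $L$ have the same nilpotent peripheral systems, hence the same Milnor invariants.
\item If $e\in E_+$, then $L_e$ is welded concordant to $L$.
\item If $e\in E_-$, then $L_e$ is not welded concordant to $L$.
\end{enumerate}
In particular, no algorithm decides whether a given $2$-component welded link is concordant to $L$.
\end{main}

Two disjoint sets are \emph{recursively inseparable} if no decidable set contains one and avoids the other. Assertion (1) means that, for each $k$, the quotients of the two link groups by the $k$th terms of their lower central series are isomorphic, by a map respecting meridians and longitudes. Since all welded knots are concordant, two is the least possible number of components.

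Satoh's Tube map \cite{Satoh} turns a welded link into a link of ribbon tori in $S^4$. Our obstruction applies to these tori, and we obtain the following.

\begin{thm*}
There is a link of two ribbon tori in $S^4$ such that no algorithm decides whether a given link of two ribbon tori is smoothly concordant to it.
\end{thm*}

Let us explain where the difficulty lies. A concordance changes the link group, and only preserves it up to homomorphisms that are bijective on $H_1$ and onto on $H_2$. Up to such maps, each component contributes a single relation, saying that its meridian commutes with its longitude. We must therefore simulate an arbitrary machine with two relations of this form, in a way that survives all these changes of group. Two-relator groups with unsolvable word problem were recently found by Macmanus and Vankov \cite{MV}, but the word problem of a link group is not a concordance invariant, and we proceed differently. We spread the relations of the machine along a tower of commutators, each of which is raised to a different power by one conjugation. Each relation then gives a \emph{torsion} class in $H_2$. The orders of these classes can be made pairwise coprime, so that $H_2$ is cyclic. A central extension finally turns its generator into a combination of peripheral classes.

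We borrow several earlier ideas. The undecidable problem we start from is of the type studied by Gurevich \cite{Gurevich} for semigroups and by Kharlampovich \cite{Kh} for nilpotent groups, and we turn it into a membership problem as Mihailova did \cite{Mihailova}. Invisible subgroups and the unique extension property come from Levine's work \cite{Levine1}. Our obstruction is a transfinite invariant, in the spirit of those defined by Cha and Orr for $3$-manifolds \cite{CO}. To our knowledge, concordance has not previously been shown undecidable for classical, virtual or welded links. We do not settle the classical case or the virtual one; see Remark \ref{rem:classical}.

\section{Algebraic preliminaries}\label{sec:prelim}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The lower central series of a group $G$ is denoted by $\gamma_kG$, and normal closures by $\ncl{\cdot}$. Homology has integer coefficients unless otherwise stated.

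\subsection{Commuting pairs and second homology}

Commuting elements $x,y\in G$ define a map $\Z^2\to G$, hence a class $x\wedge y\in H_2(G)$. This class is alternating, invariant under simultaneous conjugation, and additive in $y$ as $y$ ranges over the centralizer of $x$. It follows that
\begin{equation}\label{eq:wedge}
x^s=x^a\ \text{ and }\ y^s=y^b\quad\Longrightarrow\quad (ab-1)\,x\wedge y=0 .
\end{equation}
For a normal subgroup $K$ of $G$, there is an exact sequence
\begin{equation}\label{eq:five}
H_2(G)\to H_2(G/K)\to K/[K,G]\to H_1(G)\to H_1(G/K)\to 0,
\end{equation}
whose second map sends $x\wedge y$ to the commutator of lifts of $x$ and $y$; see \cite{Stallings} and \cite[Ch.~II]{Brown}. When $K$ is central, Ganea's theorem \cite{Ganea} states that the kernel of the first map is the image of the homomorphism $H_1(G)\otimes K\to H_2(G)$ given by $x\otimes c\mapsto x\wedge c$.

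A homomorphism is \emph{$2$-connected} if it is bijective on $H_1$ and onto on $H_2$. A normal subgroup $K$ of $G$ is \emph{invisible} if it is the normal closure of a finite set and $K=[K,G]$. By \eqref{eq:five}, a surjection between finitely presented groups is $2$-connected if and only if its kernel is invisible.

\subsection{Admissible groups}

A \emph{Malcev group} is a group $U=\exp\mathfrak u$, where $\mathfrak u$ is a finite dimensional nilpotent Lie algebra over $\Q$. Its \emph{Malcev subgroups} are the exponentials of the subalgebras of $\mathfrak u$.

\begin{defi}
An \emph{admissible group} is a semidirect product $\Gamma=U\rtimes\Z$, with $U$ a Malcev group, such that each eigenvalue $\omega$ of the generator of $\Z$ on $\mathfrak u$ is an algebraic integer for which $\omega-1$ is not a unit. We denote by $\deg\colon\Gamma\to\Z$ the projection.

An \emph{admissible subgroup} of $\Gamma$ is a subgroup $U'\rtimes\langle\tau\rangle$, where $\deg\tau=1$ and $U'$ is a Malcev subgroup of $U$ normalized by $\tau$. A homomorphism to $\Gamma$ is \emph{dense} if its image lies in no proper admissible subgroup.
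\end{defi}

All elements of degree $1$ act in the same way on the quotients $\gamma_iU/\gamma_{i+1}U$. Hence an admissible subgroup is itself an admissible group.

The next lemma rests on a well-known chain contraction argument; compare \cite{Levine2}.

\begin{lem}\label{lem:extend}
Let $\pi\to\Pi$ be a $2$-connected homomorphism of finitely presented groups, and let $\Gamma$ be admissible. Then $\Hom(\Pi,\Gamma)\to\Hom(\pi,\Gamma)$ is a bijection.
\end{lem}

\begin{proof}
Let $f\colon\pi\to\Gamma$. The map $\deg\circ f$ extends uniquely to $\Pi$. This makes each $V=\gamma_iU/\gamma_{i+1}U$ a $\Pi$-module, through the group ring $\Z[t^{\pm1}]$ of $\Z$. A Laurent polynomial $\Delta$ with $\Delta(1)=1$ acts invertibly on $V$. Indeed we may assume that $\Delta\in\Z[t]$, and if $\Delta(\omega)=0$ for an eigenvalue $\omega$, then $1-\omega$ divides $\Delta(1)-\Delta(\omega)=1$.

Realize $\pi\to\Pi$ by an inclusion $X\subset Y$ of finite connected complexes. By $2$-connectedness, $H_1(Y,X)=0$ and $H_2(Y,X)$ is generated by spherical classes of $Y$. After attaching finitely many $3$-cells to $Y$, we have $H_j(Y,X)=0$ for $j\le2$. Choose a contraction of $C_*(Y,X;\Z)$ in degrees $\le 2$, and lift it to maps $s$ on $C_*(Y,X;\Z[t^{\pm1}])$. In degree $j\le 2$, the square matrix $\partial s+s\partial$ is the identity at $t=1$. It therefore acts bijectively on the finite dimensional space of $V$-valued $j$-cochains. It also sends cocycles to coboundaries, so $H^j(Y,X;V)=0$ for $j\le 2$.

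Consequently, restriction from $\Pi$ to $\pi$ is injective on $H^2(-;V)$. It is bijective on $H^0(-;V)$ and $H^1(-;V)$, hence on the groups $Z^1(-;V)$ of crossed homomorphisms. Suppose that $f$ has been uniquely extended modulo $\gamma_iU$. The obstruction to lifting this extension to $\Gamma/\gamma_{i+1}U$ lies in $H^2(\Pi;V)$ and vanishes on $\pi$, so it vanishes. The lifts form a torsor under $Z^1(\Pi;V)\cong Z^1(\pi;V)$, so exactly one of them restricts to $f$. We conclude by induction on $i$.
\end{proof}

\subsection{An undecidable problem for unipotent representations}

We need a characteristic zero version of the results of \cite{Gurevich,Kh}, and include a proof. The group below is modelled on the triangular matrix groups of Abels \cite{Abels}.

\begin{prop}\label{prop:omega}
There are a finitely presented group $\Omega$, a computable sequence of words $g_e$ in its generators, and recursively inseparable sets $E_+,E_-\subset \N$ such that
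\begin{enumerate}
\item if $e\in E_+$, then $g_e=1$ in $\Omega$;
\item if $e\in E_-$, then $\rho(g_e)\ne1$ for some representation $\rho$ of $\Omega$ by upper unitriangular rational matrices.
\end{enumerate}
\end{prop}

\begin{proof}
Take a deterministic Turing machine with two halting states $q_+$ and $q_-$, such that the sets $E_\pm$ of inputs on which it halts in state $q_\pm$ are recursively inseparable. Post's encoding \cite[Ch.~12]{Rotman} gives a finite alphabet $\Sigma$ containing $q_\pm$, finitely many rules $u\to v$, and a set of words called configurations, with the following properties. The set of configurations is stable under applying the rules forwards or backwards. A configuration contains exactly one state letter and admits at most one forward step, and it admits none if it contains $q_+$ or $q_-$. Finally, there is a computable configuration $c_e$ which rewrites to a word containing $q_\pm$ whenever $e\in E_\pm$.

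Add a letter $\theta$, which will count the steps. Let $F$ be the free group on symbols $f_\sigma$, for $\sigma\in\Sigma\cup\{\theta\}$, and identify $\sigma$ with $f_\sigma-1\in\Z[F]$. Let $J$ be the two-sided ideal of $\Z[F]$ generated by the finitely many elements
\begin{equation}\label{eq:ideal}
\theta\sigma-\sigma\theta\quad(\sigma\in\Sigma),\qquad u-v\theta\quad(u\to v\text{ a rule}),\qquad q_+ .
\end{equation}
If $e\in E_+$, then $c_e\in J$.

Suppose that $e\in E_-$, and that the machine halts after $N$ steps in the configuration $c$. Let $\mathcal O$ be the class of $c_e$ for the congruence on words generated by $\theta\sigma=\sigma\theta$ and $u=v\theta$. By determinism, erasing the $j$ letters $\theta$ of a word in $\mathcal O$ leaves a configuration that reaches $c$ in exactly $N-j$ steps. Hence $\mathcal O$ is finite, and none of its words contains $q_+$. Let $R$ be the quotient of the free algebra $\Q\langle\Sigma,\theta\rangle$ by the elements \eqref{eq:ideal} and by all monomials longer than every word of $\mathcal O$. Adding up the coefficients of the words of $\mathcal O$ defines a linear form on $R$, so $c_e\ne0$ in $R$. The Magnus expansion $f_\sigma\mapsto1+\sigma$ gives a ring homomorphism $\Z[F]/J\to R$.

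For $f\in F$, denote by $f_1,f_2,f_3$ its three copies in $F\times F\times F$. Adjoin to this group two generators $X,Y$, set $Z=[X,Y]$, and impose, for each generator $f$ of $F$, that
\[
[X,f_1f_2]=[X,f_3]=[Y,f_2f_3]=[Y,f_1]=[Z,X]=[Z,Y]=[Z,f_2]=1 .
\]
These relations then hold for all $f\in F$. The element $Z$ commutes with $f_1f_2f_3$, hence with $f_1f_3$. Setting $Z(g)=Z^{g_3}$, we get
\[
Z(g)^{f_1}=Z(f^{-1}g)\quad\text{and}\quad Z(g)^{f_3}=Z(gf).
\]
Now $Z(g)$ commutes with $X$, because $Z$ and $g_3$ do. It is also the conjugate of $Z$ by $g_1^{-1}$, so it commutes with $Y$. Hence it commutes with $Z$, and all the $Z(g)$ commute with each other. We may thus extend $g\mapsto Z(g)$ to a homomorphism on the additive group $\Z[F]$.

Let $\Omega$ be obtained by killing the images of the elements \eqref{eq:ideal}, and set $g_e=Z(c_e)$. The formulas above show that $Z(J)=1$ in $\Omega$, which gives (1). For (2), map $\Omega$ to $GL_3(R)$ as follows. Send $F\times F\times F$ to diagonal matrices by the Magnus expansion, and send $X$ and $Y$ to the elementary matrices $1+E_{12}$ and $1+E_{23}$. Then $Z(\alpha)$ goes to $1+\alpha E_{13}$, so all relations hold and $g_e$ survives. The image lies in $1+\mathfrak n$ for a nilpotent subalgebra $\mathfrak n$, so it is unitriangular in a suitable $\Q$-basis of $R^3$.
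\end{proof}

\section{A group with cyclic second homology}\label{sec:group}

In this section we transfer Proposition \ref{prop:omega} to a group with very little homology.

\begin{theo}\label{th:group}
There are a finitely presented group $G$, elements $t,v,y_*,T\in G$, a computable sequence of words $g_e$ in its generators, and pairwise coprime positive integers $P,D,D'$, with the following properties.
\begin{enumerate}
\item[(i)] $G$ is normally generated by $t$ and $v$. We have $H_1(G)=\Z\oplus\Z/P$, the two factors being generated by $t$ and $v$. The group $H_2(G)$ is cyclic and killed by $D$.
\item[(ii)] $T$ commutes with each $g_e$, and $y_*^T=y_*^{D'+1}$. Moreover $y_*\in\gamma_kG$ for all $k$.
\item[(iii)] If $e\in E_+$, then $[y_*,g_e]=1$.
\item[(iv)] If $e\in E_-$, then there is an admissible group $\Gamma$ such that some homomorphism $f\colon G\to\Gamma$ with $\deg f(t)=1$ is dense, and no such dense homomorphism kills $[y_*,g_e]$.
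\end{enumerate}
\end{theo}

The proof occupies Sections \ref{sec:def} to \ref{sec:detect}.

\subsection{Definition of the group}\label{sec:def}

Write $\Omega=\langle s_0,\dots,s_{r-1}\mid R_1,\dots,R_l\rangle$. Fix distinct primes $p,q>r$, and set $n=pq$ and $m=r+l+1$. Let $A$ be the free group on $a_0,\dots,a_{p-2}$, and set $a_{p-1}=(a_0\cdots a_{p-2})^{-1}$. The shift $a_i\mapsto a_{i+1}$, with indices modulo $p$, is an automorphism of $A$ of order $p$. Define $B$ and $b_0,\dots,b_{q-1}$ in the same way, using $q$.

We regard the words $R_k$ and $g_e$ as elements of $A$, by replacing $s_i$ with $a_i$. Let $h_1,\dots,h_{m-1}\in A\times B$ be the list of the elements $a_ib_i$, for $i<r$, and $R_k$, for $k\le l$. Conjugation by $a_ib_i$ acts on $A$ as conjugation by $a_i$. Hence, as in \cite{Mihailova},
\begin{equation}\label{eq:mih}
e\in E_+\quad\Longrightarrow\quad g_e\in\langle h_1,\dots,h_{m-1}\rangle .
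\end{equation}

\begin{lem}\label{lem:numbers}
There are positive multiples $\ell_0,\dots,\ell_m$ of $n$ such that, with $\kappa_j=\ell_j^{\,n}$ and $K_j=\kappa_0\cdots\kappa_j$, the following integers are pairwise coprime:
\begin{gather*}
\kappa_j-1\quad(0\le j\le m),\qquad \kappa_i\kappa_j-1\quad(1\le i<j\le m),\\
K_j-1,\quad K_jK_{j-1}-1,\quad K_j\kappa_j-1\qquad(1\le j\le m).
\end{gather*}
\end{lem}

\begin{proof}
Take $\ell_0=n$. We choose $\ell_j$ inductively, ensuring also that $\kappa_j>K_{j-1}$. Set $K=K_{j-1}$. The new integers at step $j$ are $K\kappa_j^2-1$ and the $c\kappa_j-1$, where $c$ runs through the increasing list $1,\kappa_1,\dots,\kappa_{j-1},K,K^2$. No such $c$ satisfies $c^2=K$: indeed $\kappa_{j-1}^2>K$, while $\kappa_i^2<K$ for $i<j-1$.

A prime dividing two of the new integers divides one of the nonzero differences $c-c'$ or $c^2-K$. Let $\ell_j$ be a positive common multiple of these differences, of $n$ and $K$, and of all integers from the previous steps. The new integers are prime to $\ell_j$, hence to each other and to the previous ones.
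\end{proof}

Let $G_0$ be the group generated by $t,y,z_1,\dots,z_m$ and the free generators of $A$ and $B$, with one relation for each generator other than $t$:
\[
a_i^t=a_{i+1},\qquad b_i^t=b_{i+1},\qquad z_j^t=z_j^{\ell_j},\qquad y^{T}=y^{\kappa_0},\quad\text{where }T=t^n .
\]
Set $y_0=y$ and $y_j=[y_{j-1},z_j]$ for $1\le j\le m$. We define $G$ as the quotient of $G_0$ by the relations
\begin{gather}
[a_i,b_k]=[z_j,a_i]=[z_j,b_k]=[z_j,z_{j'}]=1\qquad\text{(all indices)},\label{eq:C1}\\
[y_j,y_{j-1}]=[y_j,z_j]=1\quad(1\le j\le m),\qquad [y_j,h_j]=1\quad(1\le j<m).\label{eq:C2}
\end{gather}
Set $y_*=y_m$ and $v=a_0b_0z_1\cdots z_my$. With $\Phi_p$ and $\Phi_q$ the cyclotomic polynomials, set
\begin{gather*}
P=pq(\kappa_0-1)\prod_{j=1}^m(\ell_j-1),\qquad D'=K_m-1,\\
D=\prod_{j=1}^m\Phi_p(\ell_j)\Phi_q(\ell_j)(K_jK_{j-1}-1)(K_j\kappa_j-1)\prod_{1\le i<j\le m}(\kappa_i\kappa_j-1)\prod_{j=1}^{m-1}(K_j-1).
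\end{gather*}
The three integers $\ell_j-1$, $\Phi_p(\ell_j)$ and $\Phi_q(\ell_j)$ divide $\kappa_j-1$. A prime dividing two of them divides $\ell_j-1$, hence equals $p$ or $q$, which is impossible since $n$ divides $\ell_j$. By Lemma \ref{lem:numbers}, all the displayed factors of $P$, $D$ and $D'$ are therefore pairwise coprime.

\subsection{Homology and commutation relations}

We prove (ii), (iii) and (i), in this order.

The element $T$ commutes with $A$ and $B$, and $z_j^T=z_j^{\kappa_j}$. Since $y_j$ commutes with $y_{j-1}$ and $z_j$, we have $[y_{j-1}^a,z_j^b]=y_j^{ab}$. Hence, by induction,
\begin{equation}\label{eq:weights}
y_j^T=y_j^{K_j}.
\end{equation}
Next, $[z_1^k,t]=z_1^{k(\ell_1-1)}$ and $[y^k,T]=y^{k(\kappa_0-1)}$ for all $k$. So in any nilpotent quotient of $G$, the orders of $z_1$ and $y$ divide powers of the coprime integers $\ell_1-1$ and $\kappa_0-1$. These two elements then commute, so $y_1$ and $y_*$ die in this quotient. This proves (ii).

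As $z_j$ commutes with $A$ and $B$, any $h_i$ that commutes with $y_{j-1}$ also commutes with $y_j$. Thus $y_*$ commutes with $h_1,\dots,h_{m-1}$, and (iii) follows from \eqref{eq:mih}.

We turn to (i). From the presentation,
\[
H_1(G)=H_1(G_0)=\Z\oplus\Z/p\oplus\Z/q\oplus\bigoplus_{j=1}^m\Z/(\ell_j-1)\oplus\Z/(\kappa_0-1)=\Z\oplus\Z/P,
\]
and $v$ generates the torsion. In $G/\ncl t$, the elements $a_0,b_0,z_1,\dots,z_m$ commute and have pairwise coprime finite orders. They thus generate the same group as their product, whose order is prime to that of $y$. Killing $v$ therefore kills all generators.

The presentation of $G_0$ has deficiency one and $H_1(G_0)$ has rank one, so $H_2(G_0)=0$. By \eqref{eq:five}, $H_2(G)$ is generated by the classes of the commuting pairs in \eqref{eq:C1} and \eqref{eq:C2}. We go through them.
\begin{itemize}
\item Conjugation by $t$ gives $a_i\wedge b_k=a_{i+1}\wedge b_{k+1}$. Since $p$ and $q$ are coprime, these classes are all equal. The relations $a_0\cdots a_{p-1}=b_0\cdots b_{q-1}=1$ show that their common value is killed by $p$ and by $q$, so it is zero.
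\item Likewise $z_j\wedge a_i=\ell_j\,(z_j\wedge a_{i+1})$, and $\sum_i z_j\wedge a_i=0$. For fixed $j$, these classes are thus multiples of $z_j\wedge a_{p-1}$, which is killed by $\Phi_p(\ell_j)$. In the same way, the $z_j\wedge b_k$ generate a cyclic group killed by $\Phi_q(\ell_j)$.
\item By \eqref{eq:wedge} and \eqref{eq:weights}, the classes $z_i\wedge z_j$, $y_j\wedge y_{j-1}$, $y_j\wedge z_j$ and $y_j\wedge h_j$ are killed by $\kappa_i\kappa_j-1$, $K_jK_{j-1}-1$, $K_j\kappa_j-1$ and $K_j-1$, respectively.
\end{itemize}
Hence $H_2(G)$ is a sum of finite cyclic groups of pairwise coprime orders, each dividing $D$. This proves (i).

\subsection{Detecting the commutators}\label{sec:detect}

Fix $e\in E_-$, and set $w=[y_*,g_e]$. We prove (iv).

Consider the free group on $z_1,\dots,z_m$, the free generators of $A$ and $B$, and letters $y^{(0)},\dots,y^{(n-1)}$, with $y=y^{(0)}$. Let $\varphi$ be its endomorphism given by
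\[
a_i\mapsto a_{i+1},\quad b_i\mapsto b_{i+1},\quad z_j\mapsto z_j^{\ell_j},\quad y^{(i)}\mapsto y^{(i+1)}\ \ (i<n-1),\quad y^{(n-1)}\mapsto y^{\kappa_0}.
\]
Let $N$ be the quotient by the relators \eqref{eq:C1} and by the images of the relators \eqref{eq:C2} under $\varphi^i$, for $0\le i<n$. As in \eqref{eq:weights}, the word $\varphi^n(y_j)$ equals $y_j^{K_j}$ in $N$. So the images of the relators \eqref{eq:C2} under $\varphi^n$ are trivial in $N$, and $\varphi$ induces an endomorphism of $N$. There is a homomorphism $N\to G$, with $y^{(i)}\mapsto y^{t^i}$, which takes $\varphi$ to conjugation by $t$. Its image and $t$ generate $G$.

\begin{lem}\label{lem:survive}
The word $w$ survives in a torsion-free nilpotent quotient of $N$.
\end{lem}

\begin{proof}
Let $\rho\colon\Omega\to GL_d(\Q)$ be given by Proposition \ref{prop:omega}. Define representations $\rho_A$ of $A$ and $\rho_B$ of $B$ by sending $a_i$ and $b_i$ to $\rho(s_i)$ for $i<r$, and the other free generators to $1$. Let $M$ be the additive group of $d\times d$ matrices over $\Q[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_1^2,\dots,\varepsilon_m^2)$. Let $(a,b)\in A\times B$ act on $M$, on the right, by $X\mapsto\rho_B(b)^{-1}X\rho_A(a)$, and let $z_j$ act by multiplication by $1+\varepsilon_j$. Together with the translations, these maps generate a unipotent group of affine transformations of $M$, which is torsion-free and nilpotent.

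Send $y$ to the translation by the identity matrix $I$, and send $y^{(i)}$ to the trivial element for $i>0$. Then $y_j$ goes to the translation by $\varepsilon_1\cdots\varepsilon_jI$. This vector is fixed by $z_j$ and by every $h_i$, so the relations \eqref{eq:C2} hold. Their images under $\varphi^i$, for $0<i<n$, hold because $y^{(i)}$ is killed, and \eqref{eq:C1} is clear. Finally $w$ goes to the translation by $\varepsilon_1\cdots\varepsilon_m(\rho(g_e)-I)\neq0$.
\end{proof}

By Lemma \ref{lem:survive}, we can choose $k$ so that $w\ne1$ in the rational Malcev completion $U$ of $N/\gamma_kN$. The map $\varphi$ is invertible on $H_1(N;\Q)$, so it induces an automorphism of $U$. Set $\Gamma=U\rtimes\langle t\rangle$, where $x^t=\varphi(x)$ for $x\in U$. The defining relations of $G$ hold in $\Gamma$. The resulting homomorphism $G\to\Gamma$ is dense, since the image of $N$ lies in no proper Malcev subgroup of $U$.

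Let us check that $\Gamma$ is admissible. Over $\mathbb C$, the action of $\varphi$ on $H_1(N)$ is diagonalizable. Its eigenvalues are $p$th roots of unity on $H_1(A)$, $q$th roots of unity on $H_1(B)$, and products of some $\ell_j$ with a root of unity on the span of the other generators. The graded Lie algebra of $U$ is spanned, over $\mathbb C$, by iterated brackets of these eigenvectors. Since $A$ and $B$ commute, a nonzero bracket involving only $H_1(A)$ and $H_1(B)$ involves only one of them. Its eigenvalue $\omega$ is a $p$th or a $q$th root of unity, so $\omega-1$ is not a unit. For any other bracket, $\omega$ is a root of unity times an integer $\ge n>2$. All conjugates of $\omega-1$ then have modulus $>1$, and again $\omega-1$ is not a unit.

Now let $f\colon G\to\Gamma$ be a homomorphism with $f(w)=1$, and suppose that $\tau=f(t)$ has degree $1$. The generators of $N$ are torsion in $H_1(G)$, so the composite $N\to G\to\Gamma$ takes values in $U$. As $\gamma_kU=1$, it induces an endomorphism $\psi$ of $U$. This endomorphism kills $w\ne1$, so $U'=\psi(U)$ is a Malcev subgroup of smaller dimension. It is normalized by $\tau$, because $\psi(x)^\tau=\psi(\varphi(x))$. Thus $f(G)$ lies in the proper admissible subgroup $U'\rtimes\langle\tau\rangle$, and $f$ is not dense. This completes the proof of Theorem \ref{th:group}.

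\subsection{A central extension}

The following provides the meridians and longitudes of our link.

\begin{prop}\label{prop:central}
There is a finitely presented central extension $\wt G\to G$, with kernel $C$, and there are elements $\mu_1,\mu_2\in\wt G$ and $\lambda_1,\lambda_2\in C$, such that
\begin{enumerate}
\item $\mu_1$ and $\mu_2$ lift $t$ and $tv$, normally generate $\wt G$, and form a basis of $H_1(\wt G)\cong\Z^2$;
\item $\lambda_1$ and $\lambda_2$ generate $C$, and $(\lambda_1\lambda_2^{-1})^D=1$;
\item $\mu_1\wedge\lambda_1$ and $\mu_2\wedge\lambda_2$ generate $H_2(\wt G)$.
\end{enumerate}
\end{prop}

\begin{proof}
By the universal coefficient theorem, there is a central extension $G'\to G$ with kernel $H_2(G)$ for which the second map in \eqref{eq:five} is the identity. Then $H_2(G')\to H_2(G)$ is zero, and $H_1(G')=H_1(G)$. Let $c\in[G',G']$ generate the kernel of this extension. Let $\chi\colon G'\to\Z/P$ send $t$ to $0$ and $v$ to $1$, and set
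\[
\wt G=\{(x,k)\in G'\times\Z\ :\ \chi(x)\equiv k \bmod P\}.
\]
This subgroup has finite index, so it is finitely presented. It is a central extension of $G$, with kernel $C$ generated by $c$ and $h=(1,P)$. Its commutator subgroup is $[G',G']\times 0$.

Lift $t$ and $v$ to elements $\tilde t$ and $\tilde v$ of $\wt G$ with second coordinates $0$ and $1$. In $H_1(\wt G)$ we have $c=0$ and $h=P\tilde v$, so $\tilde t$ and $\tilde v$ generate this group. They form a basis, as their images in $H_1(G'\times\Z;\Q)$ are independent. The quotient $\wt G/\ncl{\tilde t,\tilde v}$ is generated by the image of $C$, so it is abelian, hence trivial. Set
\[
\mu_1=\tilde t,\qquad\mu_2=\tilde t\tilde v,\qquad\lambda_1=hc,\qquad\lambda_2=h .
\]
Then (1) and (2) hold.

The map $H_2(\wt G)\to H_2(G)$ factors through $H_2(G')$, so it is zero. By Ganea's theorem, $H_2(\wt G)$ is generated by $\tilde t\wedge h$, $\tilde t\wedge c$, $\tilde v\wedge h$ and $\tilde v\wedge c$. We have
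\[
P\,(\tilde v\wedge h)=h\wedge h=0,\qquad P\,(\tilde v\wedge c)=h\wedge c=-c\wedge h=0,
\]
and $D$ kills $\tilde t\wedge c$ and $\tilde v\wedge c$. Hence $\tilde v\wedge c=0$. Moreover
\[
\mu_1\wedge\lambda_1=\tilde t\wedge h+\tilde t\wedge c\qquad\text{and}\qquad\mu_2\wedge\lambda_2=\tilde t\wedge h+\tilde v\wedge h .
\]
Since $P$ and $D$ are coprime, both $\tilde t\wedge c$ and $\tilde v\wedge h$ are multiples of the difference of these two classes. This gives (3).
\end{proof}

\section{Welded concordance and invisible subgroups}\label{sec:welded}

A \emph{welded link} is an ordered and oriented link diagram with classical and virtual crossings. It is considered up to the classical Reidemeister moves, the detour move, and the move that exchanges two consecutive overcrossings along a strand. Two welded links are \emph{concordant} if they are related by these moves and by births, deaths and oriented saddles, in such a way that the abstract surface traced out is a disjoint union of annuli joining corresponding components. We denote by $G(L)$ the group of $L$, given by the Wirtinger presentation.

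\subsection{Describing links by words}

We use the dictionary between words and sequences of consecutive undercrossings from \cite[\S3.2]{AMY}, which is based on \cite{arrow}.

\begin{defi}
Fix a finite set of \emph{symbols}. A \emph{code} is a list of cyclic words made of \emph{letters} $x^{\pm1}$ and \emph{marks} $\mk x$, where $x$ is a symbol. Each mark occurs exactly once in the code, and each cyclic word contains a mark.
\end{defi}

A code describes a Gauss diagram, hence a welded link, with one component for each cyclic word. A letter $x^{\pm1}$ is an undercrossing, whose overcrossing is located at the mark $\mk x$. Its sign is such that the meridian of the lower strand gets conjugated by $x^{\pm1}$. The order of the overcrossings at a mark does not affect the welded link. The group of the link is generated by the symbols, with a relation $x'=x^w$ whenever two consecutive marks $\mk x$ and $\mk{x'}$ are separated by the word $w$.

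Inserting or cancelling a pair $xx^{-1}$ or $x^{-1}x$ is a second Reidemeister move. A mark whose symbol does not occur as a letter can be added or removed freely, provided that a mark remains on its component.

\subsection{Constructing concordances}

\begin{lem}\label{lem:delete}
Let $L'$ be obtained from a code $L$ by deleting some disjoint subwords that contain no mark. If each deleted subword is trivial in $G(L')$, then $L$ and $L'$ are concordant.
\end{lem}

\begin{proof}
For each deleted subword $w$, bring its two ends together by a detour move and perform a saddle. We obtain $L'$, together with one circle for each $w$. This circle has no overcrossing, and its undercrossings spell $w$.

We can bring a small arc of the circle near any classical crossing of $L'$ by a detour move, and push it under that crossing by Reidemeister moves. This inserts the corresponding Wirtinger relator, or its inverse, at any chosen place in $w$. Since $w=1$ in $G(L')$, such insertions and free reductions turn $w$ into the empty word. The circle can then be removed by a death. The surface traced out consists of annuli, to which discs have been attached along boundary arcs, so it is a concordance.
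\end{proof}

\begin{prop}\label{prop:insert}
Let $L$ be a code, and let $u$ be a word in its symbols representing an element of an invisible subgroup of $G(L)$. Let $L_u$ be obtained by inserting $u$ at some place in $L$. Then $L_u$ is concordant to $L$.
\end{prop}

\begin{proof}
Choose words $u_0=u,u_1,\dots,u_k$ normally generating an invisible subgroup $K$. The subgroup $K=[K,G(L)]$ is normally generated by the commutators $x^{-1}x^{u_i}$, where $x$ is a symbol. So in the free group on the symbols, each $u_j$ is a product of conjugates of elements $(x^{-1}x^{u_i})^{\pm1}$, followed by a word that is trivial in $G(L)$. Introduce new symbols $\xi_{x,i}$. Let $U_j$ be the word obtained from this expression by writing $x^{-1}\xi_{x,i}$ in place of each factor $x^{-1}x^{u_i}$. Then:
\begin{enumerate}
\item[(a)] substituting $x$ for $\xi_{x,i}$ turns $U_j$ into a word that is trivial in $G(L)$;
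\item[(b)] substituting $x^{u_i}$ for $\xi_{x,i}$ turns $U_j$ into a word freely equal to $u_j$.
\end{enumerate}

Build a code $L^+$ from $L$ as follows. Just after each mark $\mk x$, insert the words $U_i\mk{\xi_{x,i}}U_i^{-1}$, for $0\le i\le k$. Insert also $U_0$ at the place chosen for $u$, outside these words. Let $L^-$ be built in the same way, with $u_j$ in place of $U_j$ for all $j$.

Deleting all the inserted words $U_j^{\pm1}$ from $L^+$ leaves $L$ with some unused marks, and $\xi_{x,i}=x$ in the group of this code. By (a) and Lemma \ref{lem:delete}, $L^+$ is concordant to $L$.

We can also rewrite, in $L^+$, each $U_j$ as $u_j(u_j^{-1}U_j)$ and each $U_j^{-1}$ as $(U_j^{-1}u_j)u_j^{-1}$. Deleting the words in parentheses leaves $L^-$, and $\xi_{x,i}=x^{u_i}$ in $G(L^-)$. By (b) and Lemma \ref{lem:delete}, $L^+$ is concordant to $L^-$. Finally the symbols $\xi_{x,i}$ do not occur as letters in $L^-$. Removing their marks and cancelling the words $u_iu_i^{-1}$ yields $L_u$.
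\end{proof}

\subsection{The group of a concordance}

We use two known properties of the Tube map. First, the exterior of $\Tube(L)$ has fundamental group $G(L)$, and the image of the fundamental group of its $j$th boundary component is generated by a meridian and the corresponding longitude of the $j$th component of $L$ \cite{Satoh,Winter}. We call this image the $j$th \emph{peripheral subgroup}. Second, concordant welded links have smoothly concordant tubes \cite[Prop.~4.8]{BC}. Here a concordance between two ordered and oriented links of tori is a proper embedding of copies of $T^2\times[0,1]$ in $S^4\times[0,1]$ joining them.

\begin{lem}\label{lem:Pi}
If $\Tube(L)$ and $\Tube(L')$ are concordant, then there are a finitely presented group $\Pi$ and $2$-connected homomorphisms $G(L)\to\Pi\leftarrow G(L')$. For each $j$, the $j$th meridians of $L$ and $L'$ have conjugate images in $\Pi$, and so do their $j$th peripheral subgroups.
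\end{lem}

\begin{proof}
Let $\Pi$ be the fundamental group of the exterior of the concordance. By Alexander duality, the inclusions of the two link exteriors are homology equivalences, so they induce $2$-connected homomorphisms. The $j$th boundary components of the two link exteriors are joined by the normal circle bundle of the $j$th copy of $T^2\times[0,1]$, which is a product cobordism. This gives the last assertion.
\end{proof}

\section{The undecidable family}\label{sec:proof}

We now construct the links and prove the two theorems of the introduction. We keep the notation of Theorem \ref{th:group} and Proposition \ref{prop:central}.

\subsection{The links}

The group $\wt G$ is finitely generated, and normally generated by $\mu_1$ and $\mu_2$. It is thus generated by elements $x_1=\mu_1$, $x_2=\mu_2$, $x_3,\dots,x_s$, where for $i\ge3$ we have $x_i=x_{j(i)}^{w_i}$ for some $j(i)\in\{1,2\}$ and some word $w_i$ in $x_1,\dots,x_s$. Write $\lambda_1$ and $\lambda_2$ as words in these generators. Let $L$ be the code whose $j$th cyclic word, for $j=1,2$, is
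\[
\mk{x_j}\ \Big(\prod_{i\ge3,\ j(i)=j}w_i\mk{x_i}w_i^{-1}\Big)\ \lambda_j .
\]
Fix words in the $x_i$ that lift $y_*$ and the generators of $G$. This gives words $\hat y$ and $\hat g_e$ lifting $y_*$ and $g_e$. Set
\[
u_e=[\hat y,\hat g_e],
\]
and let $L_e$ be obtained from $L$ by replacing $\lambda_1$ with $\lambda_1u_e$. The sequence $(L_e)$ is computable.

Setting $S=\langle x_1,\dots,x_s\mid x_i=x_{j(i)}^{w_i}\ (i\ge3)\rangle$, we have $G(L)=S/W$ and $G(L_e)=S/W_e$, where
\[
W=\ncl{[x_1,\lambda_1],[x_2,\lambda_2]}\qquad\text{and}\qquad W_e=\ncl{[x_1,\lambda_1u_e],[x_2,\lambda_2]} .
\]
Up to powers of the meridians $x_1$ and $x_2$, the longitudes are $\lambda_1,\lambda_2$ for $L$, and $\lambda_1u_e,\lambda_2$ for $L_e$. These powers are the same for both links, since $u_e$ is a commutator.

As $\lambda_1$ and $\lambda_2$ are central in $\wt G$, there is a surjection $G(L)\to\wt G$. It is $2$-connected by Proposition \ref{prop:central}, so
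\begin{equation}\label{eq:invisible}
\text{the kernel of $G(L)\to\wt G$ is invisible.}
\end{equation}

\subsection{Milnor invariants}

We prove assertion (1) of the Main Theorem. Fix $k$. By Theorem \ref{th:group}(ii), the image of $\hat y$ in $\wt G$ lies in $C\cdot\gamma_k\wt G$. Hence the image of $u_e$ lies in $\gamma_k\wt G$. An invisible subgroup is contained in every term of the lower central series, so \eqref{eq:invisible} gives $u_e\in W\cdot\gamma_kS$.

Work in the nilpotent group $S/\gamma_kS$, where $u_e\in W$. The identity
\[
[x_1,\lambda_1u_e]=[x_1,u_e]\,[x_1,\lambda_1]^{u_e}
\]
shows that $W=W_e\cdot[W,S]$ there. By iteration, $W=W_e$ in $S/\gamma_kS$. So $G(L)/\gamma_kG(L)$ and $G(L_e)/\gamma_kG(L_e)$ are the same quotient of $S$. As $u_e$ is trivial in this quotient, their meridians and longitudes agree.

\subsection{The concordant case}

Let $e\in E_+$. By Theorem \ref{th:group}(iii), the class $y_*\wedge g_e\in H_2(G)$ is defined. It is killed by $D$, and also by $D'$ because of Theorem \ref{th:group}(ii) and \eqref{eq:wedge}. So it is zero. Applying \eqref{eq:five} to the central extension $\wt G\to G$, we find that $u_e=1$ in $\wt G$. By \eqref{eq:invisible} and Proposition \ref{prop:insert}, the link $L_e$ is concordant to $L$. This is assertion (2). It also follows that $\Tube(L_e)$ is concordant to $\Tube(L)$.

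\subsection{The non-concordant case}

We first show that killing the two words $\lambda_1u_e$ and $\lambda_2$ imposes, up to an invisible subgroup, all the relations of $G$ together with one more.

\begin{lem}\label{lem:split}
The surjection $S/\ncl{\lambda_1u_e,\lambda_2}\to G_e:=G/\ncl{[y_*,g_e]}$ is $2$-connected.
\end{lem}

\begin{proof}
Let $\wt K\subset K$ be the kernels of $S\to\wt G$ and $S\to G_e$. We must show that $\lambda_1u_e$ and $\lambda_2$ generate the abelian group $M=K/[K,S]$.

Since $\lambda_1,\lambda_2\in K$, we have $W\subset[K,S]$. By \eqref{eq:invisible}, it follows that $\wt K=[\wt K,S]\,W\subset[K,S]$. Now $K$ is normally generated by $\wt K$, $\lambda_1$, $\lambda_2$ and $u_e$. Hence $M$ is generated by $\lambda_2$, $u_e$ and $c=\lambda_1\lambda_2^{-1}$.

By Proposition \ref{prop:central}(2), we have $c^D\in\wt K$, so $Dc=0$ in $M$. By \eqref{eq:five}, the element $u_e\in M$ is the image of $y_*\wedge g_e\in H_2(G_e)$, so $D'u_e=0$ by \eqref{eq:wedge}. Since $D$ and $D'$ are coprime, both $c$ and $u_e$ are multiples of $c+u_e$. This last element is the difference of the classes of $\lambda_1u_e$ and $\lambda_2$.
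\end{proof}

Let $e\in E_-$, and suppose that $\Tube(L_e)$ is concordant to $\Tube(L)$. Let $\Pi$ be given by Lemma \ref{lem:Pi}, and let $\Gamma$ be given by Theorem \ref{th:group}(iv). Composing $G(L)\to G$ with a dense homomorphism as in that theorem, we get a dense homomorphism
\[
f_0\colon G(L)\to\Gamma .
\]
It kills $\lambda_1$ and $\lambda_2$, and it sends $x_1$ and $x_2$ to elements of degree $1$. By Lemma \ref{lem:extend}, it extends to $\hat f\colon\Pi\to\Gamma$. Let $f\colon G(L_e)\to\Gamma$ be the composite of $G(L_e)\to\Pi$ and $\hat f$.

By Lemma \ref{lem:Pi}, the elements $f(x_1)$ and $f(x_2)$ also have degree $1$. Hence $\deg\circ f$ and $\deg\circ f_0$ agree on $S$, and both $f(\lambda_1u_e)$ and $f(\lambda_2)$ have degree $0$. By the same lemma, each of these two elements lies in a conjugate of one of the subgroups $\langle f_0(x_j)\rangle$, on which $\deg$ is injective. Therefore
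\[
f(\lambda_1u_e)=f(\lambda_2)=1 .
\]
By Lemmas \ref{lem:split} and \ref{lem:extend}, the map $f$ factors through $G_e$. By Theorem \ref{th:group}(iv), its image lies in a proper admissible subgroup $\Gamma'$ of $\Gamma$.

Lemma \ref{lem:extend}, applied to $\Gamma'$, extends $f$ to a homomorphism $\Pi\to\Gamma'$. The uniqueness part of that lemma, applied to $\Gamma$, shows that this extension is $\hat f$. So the image of $f_0$ lies in $\Gamma'$, which contradicts the density of $f_0$.

Thus $\Tube(L_e)$ and $\Tube(L)$ are not concordant, and neither are $L_e$ and $L$. This is assertion (3).

An algorithm deciding concordance to $L$, or to $\Tube(L)$, would now give a decidable set containing $E_+$ and disjoint from $E_-$. No such set exists, and both theorems of the introduction are proved.

\begin{rem}\label{rem:classical}
In $H_1(\wt G)$ we have $\lambda_1=\lambda_2=P(\mu_2-\mu_1)$. The two linking numbers of $L$ are therefore $P$ and $-P$, so $L$ is not concordant to a classical link. The argument relies on welded theory in two places: the longitudes can be prescribed freely, and invisible elements can be inserted by a concordance. Neither step is available for classical links, and the second uses the exchange of overcrossings, which is forbidden for virtual links.
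\end{rem}

\end{document}
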